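\documentclass[10pt]{amsart}
\usepackage{mathptmx,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Af}{\mathbf{A}_f}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\title{Volumes of totally geodesic hypersurfaces: counting and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent McReynolds and Reid proved that the isometry types of the totally geodesic surfaces in an arithmetic hyperbolic 3--manifold determine its commensurability class. We settle the corresponding problem for the areas of these surfaces. The areas determine the invariant trace field, and they leave only finitely many possible commensurability classes. The number of possibilities is nevertheless unbounded: there are arbitrarily large families of pairwise incommensurable closed manifolds with the same number of totally geodesic surfaces of each genus. Volumes of totally geodesic hypersurfaces fail to determine the commensurability class in every higher dimension as well. We also prove an asymptotic formula for the number of such hypersurfaces of bounded volume in congruence hyperbolic $n$--orbifolds, for all $n\geq 3$.
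\end{abstract}

\maketitle

\section{Introduction}

\subsection{Inverse problems}

Let $M=\Gamma\backslash\HH^n$ be an orientable hyperbolic orbifold of finite volume, with $n\geq 3$. By a \textbf{hypersurface} of $M$ we mean a $\Gamma$--orbit of hyperplanes on each of which its stabilizer acts with finite covolume. This covolume is the \textbf{volume} of the hypersurface. Thus hypersurfaces are immersed and totally geodesic, and like primitive geodesics they do not factor through a smaller immersion. The \textbf{volume spectrum} $\mathcal{V}(M)$ is the multiset of their volumes, and the \textbf{volume set} $\mathcal{A}(M)$ is the underlying set. When $n=3$ we speak of surfaces and areas.

\subsubsection{Rigidity problems}

Lengths of closed geodesics determine the commensurability class of an arithmetic hyperbolic 2-- or 3--manifold, by Reid \cite{Reid} and Chinburg--Hamilton--Long--Reid \cite{CHLR}. Prasad--Rapinchuk \cite{PR} treat higher dimensions. McReynolds--Reid \cite{McR} found a two-dimensional analog: if an arithmetic hyperbolic 3--manifold contains a totally geodesic surface, then the isometry types of such surfaces determine its commensurability class. Linowitz--McReynolds--Pollack--Thompson \cite{LMPT} made this theorem effective, and Meyer \cite{Meyer} studied totally geodesic submanifolds in higher dimensions.

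The isometry type of a surface reveals its quaternion algebra, and the proofs in \cite{McR,LMPT} depend on this. A closer analog of the length of a geodesic is the area of a surface. The set of areas was introduced as an invariant by Linowitz--McReynolds--Miller \cite{LMM}, who showed that incommensurable arithmetic 3--orbifolds can share arbitrarily many areas. To our knowledge the underlying question has remained open.

\textbf{Question 1.} \textsl{If arithmetic hyperbolic 3--orbifolds $M_1,M_2$ satisfy $\mathcal{A}(M_1)=\mathcal{A}(M_2)\neq\emptyset$, must they be commensurable? If not, what do the areas determine?}

\subsubsection{Counting problems}

Let $N_M(T)$ be the number of hypersurfaces of $M$ with volume at most $T$. When $M$ is not arithmetic this function is bounded, by Bader--Fisher--Miller--Stover \cite{BFMS} and, for closed 3--manifolds, Margulis--Mohammadi \cite{MM}. In the arithmetic case one can ask for an analog of the prime geodesic theorem.

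\textbf{Question 2.} \textsl{What is the asymptotic behavior of $N_M(T)$?}

For $n=3$, the paper \cite{LMPT} gives a lower bound for the number of commensurability classes of surfaces of bounded area. The only asymptotic formulas for $N_M(T)$ that we know of concern Bianchi orbifolds; see Jung \cite{Jung}.

\subsection{Main results: Rigidity and its failure}

The first part of Question 1 has a negative answer, and so does its analog in every dimension.

\begin{thm}\label{thm:examples}
Let $n\geq 3$. There are arbitrarily large finite families of pairwise incommensurable closed arithmetic hyperbolic $n$--manifolds, all of the same volume, whose volume sets are infinite and equal. If $n$ is odd, the manifolds can be chosen to have equal volume spectra.
\end{thm}

For $n=3$ all the surfaces in our examples are closed and orientable, so the manifolds contain the same number of totally geodesic surfaces of each genus. This remains true if finite covers of the surfaces are counted too, since the number of covers of each degree depends only on the genus. So isometry types cannot be replaced by topological types in the theorem of \cite{McR}. We do not know whether multiplicities can be matched when $n$ is even.

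Our second theorem answers the remaining part of Question 1. It makes no congruence assumption and does not use multiplicities.

\begin{thm}\label{thm:rigidity}
Let $M_1$ be an arithmetic hyperbolic 3--orbifold containing a totally geodesic surface, and let $M_2$ be a hyperbolic 3--orbifold of finite volume with $\mathcal{A}(M_2)=\mathcal{A}(M_1)$. Then:
\begin{enumerate}
\item $M_2$ is arithmetic, and the invariant trace fields of $M_1$ and $M_2$ are isomorphic.
\item $M_2$ lies in one of finitely many commensurability classes, which depend only on $M_1$.
\item If neither orbifold is compact, then $M_1$ and $M_2$ are commensurable.
\end{enumerate}
\end{thm}

We follow the strategy of \cite{LMPT}. Geometric objects are converted into arithmetic objects that can be prescribed prime by prime, and these are then separated by a well chosen prime or counted by an Euler product. Here the arithmetic object is a vector in a quadratic space over a totally real field $k$, and the volume of the hypersurface is a product of local weights.

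For odd $n$, the weight at a prime $\pp$ sees the completion $k_\pp$ but not $\pp$ itself. Moving the ramification of the quadratic space from $\pp$ to another prime with the same completion changes the commensurability class, while it only permutes the volumes. This gives the second assertion of Theorem \ref{thm:examples}. Exchanging primes with isomorphic completions is a known way of producing arithmetic groups with the same finite quotients; see Aka \cite{Aka}.

For Theorem \ref{thm:rigidity}, a prime of norm $p$ in the trace field of $M_1$ yields a surface whose area is $p+1$ up to a factor from a finite set. A sieve argument, of the kind Erd\H{o}s \cite{Erdos} applied to values of Euler's function, shows that for almost all $p$ this area can occur in $M_2$ only if the trace field of $M_2$ also has a prime of norm $p$. We finish by using the fact, also exploited in \cite{CHLR}, that complex conjugation acts on the embeddings of a trace field as a transposition.

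\subsection{Main tools: Local weights and a counting function}

The product formula for volumes is Proposition \ref{prop:orbits}, a form of Siegel's formula \cite{Siegel}. It also answers Question 2 for the congruence orbifolds defined in \S\ref{sec:geometric}. In dimension three these include the quotients by all congruence subgroups of Bianchi groups, as well as compact orbifolds over every totally real field.

\begin{thm}\label{thm:count}
Let $M$ be a congruence $n$--orbifold associated with an admissible quadratic space, where $n\geq3$. There is a constant $C_M>0$ such that
\[ N_M(T)\sim C_M\,T^{2/(n-1)}\quad\text{as } T\to\infty. \]
\end{thm}

For an arbitrary orbifold commensurable with $M$ we obtain only the order of magnitude $T^{2/(n-1)}$, by (G4) below.

\subsection{Layout}

Section \ref{sec:background} fixes notation and lists the results that we quote. Section \ref{sec:weights} describes hypersurfaces and their volumes in local terms, and \S\ref{sec:count} proves Theorem \ref{thm:count}. Theorems \ref{thm:examples} and \ref{thm:rigidity} are proved in \S\ref{sec:examples} and \S\ref{sec:rigidity}.

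\section{Background}\label{sec:background}

\paragraph*{\textbf{Notation}}

\begin{itemize}
\item $k\subset\R$ is a totally real number field, $v_0$ is its identity place, and $\OO$ is its ring of integers. The group of totally positive elements is $k^\times_+$, and $\Af$ is the ring of finite ad\`eles.
\item $\abs{\mathfrak a}$ is the norm of an ideal $\mathfrak a$, and $\abs{\cdot}_v$ is the normalized absolute value at a place $v$. For a finite set $S$ of primes, a subscript $S$ denotes the product of the completions at $S$.
\item $(V,q)$ is a quadratic space of dimension $n+1\geq4$ over $k$, with $q(x)=b(x,x)$. We put $G=\Spin(V)$ and $X_D=\{x:q(x)=D\}$. If $q(x)\neq0$, the stabilizer of $x$ in $G$ is $H_x=\Spin(x^\perp)$.
\item If $\Lambda\subset V$ is an $\OO$--lattice, a vector of $\Lambda_\pp$ is \textbf{primitive} if it is not in $\pp\Lambda_\pp$. A vector with several components is primitive if each component is.
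\end{itemize}

\subsection{Geometric}\label{sec:geometric}

We call $V$ \textbf{admissible} if it has signature $(n,1)$ at $v_0$ and is positive definite at the other real places. Let $K$ be a compact open subgroup of $G(\Af)$ and put $\Gamma=G(k)\cap K$. This group acts on $\HH^n$ with kernel $\Gamma\cap\{\pm1\}$, where $\{\pm1\}$ is the kernel of $G\to\SO(V)$. We call $M=\Gamma\backslash\HH^n$ a \textbf{congruence orbifold}. It has finite volume, and it is compact if $k\neq\Q$. We use four standard facts.

\begin{enumerate}
\item[(G1)] The hypersurfaces of $M$ come exactly from the hyperplanes $P_x=\HH^n\cap x^\perp$ with $x\in V$ and $q(x)\in k_+^\times$. Indeed, the stabilizer of such a hyperplane is an arithmetic lattice in its isometry group. Conversely, if a stabilizer is a lattice, the Borel density theorem shows that the normal line is defined over $k$.
\item[(G2)] If admissible spaces over $k$ give commensurable orbifolds, then they are similar \cite[2.6]{GPS}. In particular they have the same Witt index at every prime.
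\item[(G3)] An arithmetic 3--orbifold containing a surface is commensurable with a congruence orbifold as above. Its invariant trace field is $L=k(\sqrt{\det V})$, which has exactly one complex place. Each of its surfaces is arithmetic, with a quaternion algebra $B_0/k$ such that $B_0\otimes_kL$ is the invariant quaternion algebra of the 3--orbifold \cite[\S\S9.5, 10.2]{MR}.
\item[(G4)] In a cover of degree $d$, each hypersurface has between $1$ and $d$ hypersurfaces above it, and volumes are multiplied by integers between $1$ and $d$.
\end{enumerate}

\subsection{Algebraic and analytic}

Let $H$ be $G$ or $H_x$, where $q(x)\in k_+^\times$. Then $H$ is simply connected, almost $k$--simple, and noncompact at $v_0$. Consequently $H^1(k_\pp,H)$ is trivial for all finite $\pp$, the set $H^1(k,H)$ injects into the product of its real localizations, and $H(k)$ is dense in $H(\Af)$ \cite[Thms 6.4, 6.6, 7.12]{PlR}. The Tamagawa number of $H$ is $1$ \cite{Weil}. For quadratic spaces and lattices we refer to \cite{OMeara}.

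\begin{thm}[Wiener--Ikehara, {\cite[Ch III]{Korevaar}}]\label{thm:ikehara}
Let $N$ be a nondecreasing function on $(0,\infty)$ that vanishes near $0$. Suppose that $Z(s)=\int T^{-s}\,dN(T)$ converges for $\Re(s)>1$ and that $Z(s)-C/(s-1)$ extends continuously to $\Re(s)\geq1$. Then $N(T)/T\to C$.
\end{thm}

\begin{thm}[Brun's sieve, {\cite[Ch 2]{HR}}]\label{thm:brun}
Let $\alpha,\beta$ be positive integers and $\epsilon=\pm1$, and suppose that $\Delta=\alpha\beta\abs{\alpha\epsilon-\beta}\neq0$. For $T\geq2$, the number of positive integers $t\leq T$ for which $\alpha t-1$ and $\beta t-\epsilon$ are both prime is $\ll(\Delta/\varphi(\Delta))^2\,T/(\log T)^2$, with an absolute implied constant.
\end{thm}

\section{Main tools: Local weights}\label{sec:weights}

Fix a congruence orbifold $M$, and choose a $K$--stable lattice $\Lambda$ with $q(\Lambda)\subset\OO$. Choose a finite set $S$ of primes, containing those above $2$, such that $K=K_S\times\prod_{\pp\notin S}K_\pp$ and such that, for $\pp\notin S$, the lattice $\Lambda_\pp$ is unimodular with full stabilizer $K_\pp$. We may enlarge $S$ at will.

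At each place $v$, give $V_v$ the measure $\abs{\det b(e_i,e_j)}_v^{1/2}dx_0\cdots dx_n$, which is independent of the basis $(e_i)$. Normalize Haar measure on $G(k_v)$ in the same way, using the trace form on $\mathfrak{so}(V)$. Let $\mu_y$ be the invariant measure on $\{x\neq0:q(x)=y\}$ obtained by dividing the measure on $V_v$ by $dq$. These measures depend only on the isometry class of $V_v$. By the product formula, their products over $v$ are Tamagawa measures up to constants depending only on $n$ and $k$.

\subsection{Local orbits}

For primitive vectors $x$ we write $\nu_\pp(x)=\mu_{q(x)}(K_\pp x)$ and $\nu_S(x)=\mu_{q(x)}(K_Sx)$. When $n=3$ and $\pp\notin S$, put $\eta(\pp)=1$ if $\pp$ splits in $L$ and $\eta(\pp)=-1$ otherwise.

\begin{lem}\label{lem:good}
Let $\pp\notin S$ and $0\neq y\in\OO_\pp$. The primitive vectors with $q(x)=y$ form a single nonempty $K_\pp$--orbit. If $n\geq4$, then $\nu_\pp(x)=1+O(\abs{\pp}^{-2})$ uniformly in $x$. If $n=3$, then
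\[ \nu_\pp(x)=\Big(1-\frac{\eta(\pp)}{\abs\pp^{2}}\Big)\cdot\begin{cases}1,& y\notin\pp\OO_\pp,\\ 1+\eta(\pp)/\abs\pp,& y\in\pp\OO_\pp.\end{cases} \]
\end{lem}

\begin{proof}
Over the algebraic closure of the residue field, the spin group is transitive on the nonzero vectors of a given norm. The orbit maps are smooth. The stabilizer is $\Spin_n$, or the extension of $\Spin_{n-1}$ by a vector group, and so it is connected. Transitivity now follows from the theorems of Lang and Hensel. Hensel's lemma also shows that $\abs\pp^{n}\nu_\pp(x)$ is the number of nonzero $z\in\Lambda/\pp\Lambda$ with $q(z)\equiv y$.

Put $Q=\abs\pp$. For even $n$ this number is $Q^n\pm Q^{n/2}$ if $y$ is a unit and $Q^n-1$ otherwise. For $n=2m-1$ it is $Q^{n}-\epsilon Q^{m-1}$ if $y$ is a unit and $(Q^m-\epsilon)(Q^{m-1}+\epsilon)$ otherwise, where $\epsilon$ is the quadratic character of $(-1)^m\det V$ at $\pp$.
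\end{proof}

\begin{lem}\label{lem:bad}
Let $\Omega$ be the compact set of primitive vectors of $\Lambda_S$. The number of $K_S$--orbits in a fiber of $q|_\Omega$ is bounded. The function $\nu_S$ is positive and locally constant on $\Omega$, and so takes finitely many values. The set $\{x\in\Omega:-x\in K_Sx\}$ is open and closed.
\end{lem}

\begin{proof}
The map $q$ is a submersion on $\Omega$, so $E=\{(x,x')\in\Omega^2:q(x)=q(x')\}$ is a manifold. Since $\mathfrak{so}(V)x=x^\perp$ for every $x\neq0$, the map $K_S\times\Omega\to E$ given by $(g,x)\mapsto(x,gx)$ is a submersion. Its image is therefore open and compact. So there is an ideal $\mathfrak m$ such that, for $(x,x')\in E$, whether $x'\in K_Sx$ depends only on $x$ and $x'$ modulo $\mathfrak m$. This gives the first and last assertions.

It also shows that, for $x$ near a given point, $K_Sx$ is the intersection of a fixed compact open set $U\subset\Omega$ with the fiber of $q$ through $x$. As $q$ is a submersion, $y\mapsto\mu_y(U\cap q^{-1}(y))$ is locally constant.
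\end{proof}

\subsection{Global orbits and volumes}

Let $x$ be a vector over $\Af$ such that $q(x)$ is an id\`ele. Its \textbf{weight} is
\[ w(x)=\prod_\pp\abs{q(x)}_\pp^{-(n-1)/2}\cdot\mu_{q(x)}(Kx). \]
The product defining the measure converges by Lemma \ref{lem:good}. Multiplying $x$ by a scalar $t$ multiplies the measure by $\abs t^{n-1}$, so the weight is unchanged. If $K=\prod K_\pp$, then $w$ is a product of local weights $w_\pp$, each defined by the same formula.

\begin{prop}\label{prop:orbits}
Let $D\in k_+^\times$.
\begin{enumerate}
\item The natural map $\Gamma\backslash X_D(k)\to K\backslash X_D(\Af)$ is a bijection.
\item There are constants $c,c'>0$, depending only on $n$ and $k$, such that for $x\in X_D(k)$ with stabilizer $\Gamma_x$,
\[ \vol(\Gamma_x\backslash P_x)=c\vol(M)\,w(x),\qquad \vol(M)=c'\,\frac{\#(\Gamma\cap\{\pm1\})}{\vol(K)}. \]
\end{enumerate}
\end{prop}

\begin{proof}
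(1) By the Hasse--Minkowski theorem we may assume that there is a point $x\in X_D(k)$. The group $G(k_\pp)$ is transitive on $X_D(k_\pp)$ because $H^1(k_\pp,H_x)$ is trivial. With Lemma \ref{lem:good}, this shows that $G(\Af)$ is transitive on $X_D(\Af)$. At a real place $X_D$ is connected, so the action is transitive there too. The Hasse principle for $H_x$ then shows that $G(k)$ is transitive on $X_D(k)$.

Surjectivity follows from $G(\Af)=K\,G(k)$. For injectivity, suppose that $gx=\kappa x$ with $g\in G(k)$ and $\kappa\in K$. Then $g^{-1}\kappa\in H_x(\Af)$, so $g^{-1}\kappa=h\kappa'$ with $h\in H_x(k)$ and $\kappa'\in K\cap H_x(\Af)$. The element $gh=\kappa\kappa'^{-1}$ lies in $\Gamma$ and takes $x$ to $gx$.

(2) Give $H_x$ the quotient of the measure on $G$ by $\mu_D$. By strong approximation and the value of the Tamagawa numbers, the two products
\[ \vol\big(\Gamma\backslash G(k\otimes\R)\big)\vol(K),\qquad \vol\big(\Gamma_x\backslash H_x(k\otimes\R)\big)\vol\big(K\cap H_x(\Af)\big) \]
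depend only on $n$ and $k$. Moreover, $\vol(K)=\vol(K\cap H_x(\Af))\,\mu_D(Kx)$. At a real place $v$, dilation by $D^{1/2}$ shows that the measure on $H_x(k_v)$ is $\abs D_v^{-(n-1)/2}$ times a fixed Haar measure on $\Spin(n)$ or $\Spin(n-1,1)$. The actions of $\Gamma$ on $\HH^n$ and of $\Gamma_x$ on $P_x$ have the same kernel $\Gamma\cap\{\pm1\}$. Both formulas follow, since $\prod_{v\mid\infty}\abs D_v=\prod_\pp\abs D_\pp^{-1}$.
\end{proof}

An element of $\Gamma$ preserving $P_x$ sends $x$ to $\pm x$. The hypersurface is \textbf{one-sided} if $-x\in\Gamma x$, and \textbf{two-sided} otherwise. Its volume is $\vol(\Gamma_x\backslash P_x)$ in the two-sided case, and half of this in the one-sided case.

Write $x=tx^\circ$, where $t$ is an id\`ele and $x^\circ$ is primitive, and let $\DD$ be the integral ideal determined by $q(x^\circ)$. By Proposition \ref{prop:orbits}(1) and Lemma \ref{lem:good}, the hypersurface is one-sided exactly when $-x^\circ\in K_Sx^\circ$ at $S$. Part (2) becomes
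\begin{equation}\label{eq:volume}
\vol(\Gamma_x\backslash P_x)=c\vol(M)\,\nu_S(x^\circ)\,\abs\DD^{(n-1)/2}\prod_{\pp\notin S}\nu_\pp(x^\circ).
\end{equation}
For $n=3$, Lemma \ref{lem:good} turns this into
\begin{equation}\label{eq:area}
\vol(\Gamma_x\backslash P_x)=c_M\,\nu_S(x^\circ)\,\Phi(\DD),\qquad \Phi(\DD)=\abs\DD\prod_{\pp\mid\DD,\ \pp\notin S}\Big(1+\frac{\eta(\pp)}{\abs\pp}\Big),
\end{equation}
where $c_M>0$ is independent of $x$. The function $\Phi$ is multiplicative and takes positive integer values.

\section{Main tools: Counting hypersurfaces}\label{sec:count}

A \textbf{cooriented hypersurface} is a $\Gamma$--orbit of vectors $x\in V$ with $q(x)\in k_+^\times$, taken modulo the group $k^>$ of scalars that are positive at $v_0$. Let $\Psi=\Phi$ if $n=3$, and let $\Psi(\DD)=\abs\DD$ if $n\geq4$.

\begin{lem}\label{lem:dirichlet}
Let $\Omega'\subset\Omega$ be open and closed, and let $\lambda$ be a positive locally constant function on $\Omega'$. Assume that both are invariant under $K_S$ and under $\OO_S^\times$. Then the number of cooriented hypersurfaces with $x^\circ\in\Omega'$ at $S$ and $\lambda(x^\circ)\Psi(\DD)\leq T$ is $(C+o(1))T$. The constant $C$ is positive if $\Omega'\neq\emptyset$.
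\end{lem}

\begin{proof}
Let $t_1,\dots,t_h$ represent the finite group $\Af^\times/k^>\widehat\OO^\times$, and fix representatives $D$ for $k_+^\times/\OO^{\times2}$. Modulo $k^>$, each vector under consideration has exactly one representative of the form $x=t_jx^\circ$ with $x^\circ$ primitive and $q(x)$ among the chosen $D$. By Proposition \ref{prop:orbits}(1), cooriented hypersurfaces therefore correspond bijectively to triples
\[ (j,\,D,\,Kx^\circ),\qquad x^\circ\text{ primitive},\quad q(x^\circ)=D/t_j^2. \]
Let $Z(s)$ be the sum of $(\lambda(x^\circ)\Psi(\DD))^{-s}$ over the triples with $x^\circ\in\Omega'$ at $S$. By Lemma \ref{lem:good}, the contribution of a pair $(j,D)$ depends only on the image of $D/t_j^2$ in
\[ W=\Af^\times\Big/\Big(\OO_S^{\times2}\times\prod_{\pp\notin S}\OO_\pp^\times\Big). \]
The map $k_+^\times/\OO^{\times2}\to W$ has a finite kernel, of order $a$ say. Its cokernel $\mathcal C$ is a quotient of a narrow ray class group. Detecting the image by the characters $\chi$ of $\mathcal C$, we get
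\[ Z(s)=\frac{a}{\#\mathcal C}\sum_{j=1}^h\sum_\chi\chi(t_j)^2\,E_\chi(s)\prod_{\pp\notin S}\Big(1+\sum_{e\geq1}\frac{\chi(\pp)^e}{\Psi(\pp^e)^{s}}\Big). \]
Here
\[ E_\chi(s)=\sum_{y}\chi(y)\,\abs{y\OO_S}^{-s}\sum_{K_Sx\subset\Omega',\ q(x)=y}\lambda(x)^{-s}, \]
where $y$ runs over $(\OO_S\cap k_S^\times)/\OO_S^{\times2}$. By Lemma \ref{lem:bad}, this series converges absolutely for $\Re(s)>0$.

Since $\Psi(\pp)=\abs\pp+O(1)$ and $\Psi(\pp^e)\asymp\abs\pp^e$, the Euler product is the Hecke $L$--function of $\chi$ times a function holomorphic for $\Re(s)>1/2$. So the only possible singularity of $Z$ on $\Re(s)\geq1$ is a simple pole at $s=1$, coming from the trivial character. If $\Omega'$ is nonempty, then it contains vectors with $q(x)\in k_S^\times$, and every factor in the residue is positive. Theorem \ref{thm:ikehara} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
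By Lemma \ref{lem:bad}, the one-sided and two-sided vectors split $\Omega$ into two open and closed sets. A two-sided hypersurface has two coorientations up to $\Gamma$. A one-sided hypersurface has only one, and its volume is halved.

For $n=3$, apply Lemma \ref{lem:dirichlet} to each of the two sets, with $\lambda$ the appropriate multiple of $\nu_S$. Then \eqref{eq:area} gives the theorem.

Let $n\geq4$ and $0<\epsilon<1$. By Lemma \ref{lem:good} we can enlarge $S$ so that the last product in \eqref{eq:volume} lies between $1-\epsilon$ and $1+\epsilon$ for all $x$. Apply Lemma \ref{lem:dirichlet} to the two sets, with $\lambda$ the appropriate multiple of $\nu_S^{2/(n-1)}$. It shows that the lower and upper limits of $N_M(T)/T^{2/(n-1)}$ are positive and finite, and that their ratio is at most $((1+\epsilon)/(1-\epsilon))^{2/(n-1)}$. Now let $\epsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:examples}}\label{sec:examples}

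\subsection{The quadratic spaces}

Take $k=\Q(\sqrt2)$. Every ideal of $\OO$ has a totally positive generator, and every totally positive unit is a square. Let $\Lambda^0$ be the lattice $\langle1,\dots,1,-\sqrt2\rangle$ of rank $n+1$. Its space $V^0$ is admissible.

Let $r$ be even. By the Chebotarev density theorem there are distinct rational primes $p_1,\dots,p_r>3$ with the following properties.
\begin{itemize}
\item $p_j\OO=\pp_j\pp_j'$, where $\pp_j\neq\pp_j'$ have totally positive generators $\pi_j,\pi_j'\equiv1\pmod{24}$.
\item Both $-1$ and $\sqrt2$ are squares at $\pp_j$ and at $\pp_j'$.
\end{itemize}
Call these $2r$ primes of $k$ \textbf{special}. The elements $\pi_j,\pi_j'$ are squares of units at the primes $(\sqrt2)$ and $(3)$.

At a special prime $\pp$ above $p$ we have $k_\pp=\Q_p$ and $\Lambda^0_\pp\cong\langle1,\dots,1\rangle$. Let $u\in\Z_p^\times$ be a nonsquare, and consider two further lattices of rank $n+1$:
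\[ \Lambda_p^+=\langle1,\dots,1,1\rangle\perp\langle p,p\rangle,\qquad \Lambda_p^-=\langle1,\dots,1,u\rangle\perp\langle p,pu\rangle. \]
The first spans a space isometric to $V^0_\pp$, which has maximal Witt index. The second spans a space $V_p^-$ with the same determinant and smaller Witt index, hence with the opposite Hasse invariant.

For each set $R$ of special primes of even cardinality, there is therefore a space $V^R$ over $k$ whose completion is $V_p^-$ at the primes of $R$ and is that of $V^0$ at all other places \cite[72:1]{OMeara}. It is admissible. By (G2), different sets $R$ give incommensurable orbifolds.

In both constructions below, we choose a lattice $\Lambda\subset V^R$ that is isometric to $\Lambda^0$ at all nonspecial primes, and we take $K=\prod K_\pp$. Unless stated otherwise, $K_\pp$ is the stabilizer of $\Lambda_\pp$. At the prime $(3)$ we always take the subgroup acting trivially on $\Lambda/3\Lambda$. By Minkowski's lemma the image of $\Gamma$ in $\SO(V^R)$ is torsion-free, so the quotient $M_R$ is a closed orientable manifold. All of its hypersurfaces are two-sided, because a primitive vector is not congruent to its negative modulo $3$. Its volume set is infinite by Theorem \ref{thm:count}.

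\subsection{Equal spectra for odd $n$}

Let $R$ contain exactly one prime above each $p_j$. There are $2^r$ such sets. Take $\Lambda_\pp\cong\Lambda_p^-$ for $\pp\in R$, and $\Lambda_\pp\cong\Lambda^0_\pp$ at the other special primes. Changing $R$ only permutes the local pairs $(\Lambda_\pp,K_\pp)$, up to isomorphism. By Proposition \ref{prop:orbits}(2), $\vol(M_R)$ is independent of $R$.

For $0\neq y\in\OO_\pp$, let $\mathcal W^R_\pp(y)$ be the finite multiset of the weights $w_\pp(x)$, where $x$ runs over the $K_\pp$--orbits of primitive vectors with $q(x)=y$. Multiplying $x$ by a unit shows that this multiset is unchanged when $y$ is multiplied by the square of a unit.

We claim that for $\pp\nmid6$ it depends only on $\ord_\pp y$. Since $n$ is odd, $\Lambda_\pp$ is an orthogonal sum of scaled unimodular lattices of even rank. A unimodular lattice at an odd prime is determined by its rank and determinant. So $\Lambda_\pp$ has a similitude with any prescribed unit as multiplier. This similitude normalizes $K_\pp$ and preserves the measures, which proves the claim.

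Choose a totally positive generator for each prime of $k$, using $\pi_j,\pi_j'$ at the special primes. Let $\mathcal D$ be the monoid they generate. Every line of $V^R$ on which $q$ is totally positive contains exactly two vectors $\pm x$ that are primitive in $\Lambda$ and have $q(x)\in\mathcal D$. These two vectors lie in different $\Gamma$--orbits. By (G1) and Proposition \ref{prop:orbits}, the spectrum $\mathcal V(M_R)$, with every multiplicity doubled, is the multiset
\begin{equation}\label{eq:spectrum}
\bigsqcup_{D\in\mathcal D}\Big\{c\vol(M_R)\prod_\pp\omega_\pp\ :\ \omega_\pp\in\mathcal W^R_\pp(D)\text{ for all }\pp\Big\}.
\end{equation}

Let $R'$ be a second such set. Let $D\mapsto D'$ be the involution of $\mathcal D$ that exchanges $\pi_j$ and $\pi_j'$ for those $j$ at which $R$ and $R'$ differ. For such $j$, the claim gives
\[ \mathcal W^R_{\pp_j}(D)=\mathcal W^{R'}_{\pp_j'}(D'),\qquad \mathcal W^R_{\pp_j'}(D)=\mathcal W^{R'}_{\pp_j}(D'). \]
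At every other prime $\pp$ the local pairs for $R$ and $R'$ are isomorphic, and $D'/D$ is a unit. This unit is a square if $\pp\mid6$. Hence $\mathcal W^R_\pp(D)=\mathcal W^{R'}_\pp(D')$. So the term of \eqref{eq:spectrum} for $(R,D)$ equals the term for $(R',D')$, and $\mathcal V(M_R)=\mathcal V(M_{R'})$. As $r$ is arbitrary, this proves Theorem \ref{thm:examples} for odd $n$.

\subsection{Equal sets for $n\geq4$}

Now let $R$ be any set of special primes of even cardinality. Take $\Lambda_\pp\cong\Lambda_p^-$ for $\pp\in R$, and $\Lambda_\pp\cong\Lambda_p^+$ at the other special primes. At each special prime take
\[ K_\pp=\exp(p\fg),\qquad \fg=\textstyle\bigwedge^2\Lambda_\pp\subset\mathfrak{so}(V_\pp),\qquad (e\wedge f)z=b(f,z)e-b(e,z)f. \]
This is a uniform pro-$p$ group, on which the exponential map preserves measure. Its volume depends only on $\abs{\det\Lambda_\pp}_\pp=p^{-2}$. So $\vol(M_R)$ is again independent of $R$.

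Let $\pp$ be special and let $x\in\Lambda_\pp$ be primitive, with $q(x)\neq0$. Choose a basis $e_0,\dots,e_n$ of $\Lambda_\pp$ in which $e_1,\dots,e_n$ are orthogonal to $x$, and put $\beta=b(e_0,x)$. Then $\fg x$ has basis $\beta e_1,\dots,\beta e_n$. The stabilizer of $x$ in $K_\pp$ is the exponential of its annihilator in $p\fg$. Hence $\mu_{q(x)}(K_\pp x)$ is the measure of the lattice $p\fg x$ in the tangent space $x^\perp$. Since $\Lambda_\pp$ has measure $p^{-1}$ and $dq(e_0)=2\beta$, that measure is $p^{-1}\abs\beta_\pp^{-1}\abs{p\beta}_\pp^n$. Therefore
\[ w_\pp(x)=p^{-n-1}\,p^{\,e(n-1)/2},\qquad e=\ord_\pp\big(q(x)/\beta^2\big). \]

Fix $y\in k_\pp^\times$. We claim that, as $x$ runs over the primitive vectors with $q(x)\in yk_\pp^{\times2}$, the integer $e$ takes exactly the values $e\geq-1$ with $e\equiv\ord_\pp y\pmod2$. No other value occurs, because $\beta$ divides both $q(x)$ and $p$. The unimodular summand of $\Lambda_p^\pm$ has rank $n-1\geq3$, so it primitively represents every nonzero element of $\Z_p$. For these vectors $\beta$ is a unit, and we get all the required $e\geq0$. The binary summand represents $p$ times any unit, with $\ord_\pp\beta=1$. This gives $e=-1$ and proves the claim.

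As weights are invariant under scaling, the set of values of $w_\pp$ on $X_y(k_\pp)$ is the same for $\Lambda_p^+$ and $\Lambda_p^-$. The local data at nonspecial primes do not depend on $R$. By (G1) and Proposition \ref{prop:orbits},
\[ \mathcal A(M_R)=\big\{c\vol(M_R)\,w(x):x\in X_D(\Af),\ D\in k_+^\times\big\}, \]
and we have just shown that this set is independent of $R$. This completes the proof of Theorem \ref{thm:examples}. \qed

\section{Proof of Theorem \ref{thm:rigidity}}\label{sec:rigidity}

Throughout this section $n=3$. To an arithmetic 3--orbifold containing a surface we attach the data $k,L,S,\eta,\Phi$ of a commensurable congruence orbifold, using (G3).

\subsection{Areas and shifted primes}

\begin{lem}\label{lem:areas}
Let $M$ be an arithmetic 3--orbifold containing a surface. There is a finite set $F\subset\R_{>0}$ with the following properties.
\begin{enumerate}
\item Every element of $\mathcal A(M)$ has the form $f\,\Phi(\DD)$, with $f\in F$ and $\DD$ an ideal of $\OO$.
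\item For all but finitely many $\pp$, the set $\mathcal A(M)$ contains $f\,(\abs\pp+\eta(\pp))$ for some $f\in F$.
\end{enumerate}
\end{lem}

\begin{proof}
By (G4) we may assume that $M$ is a congruence orbifold. Then (1) follows from \eqref{eq:area} and Lemma \ref{lem:bad}.

For (2), fix $x_1\in\Lambda$ that is primitive at $S$ and has $D_1=q(x_1)\in k_+^\times$. Choose a modulus $\mathfrak m$ supported on $S$ such that elements congruent to $1$ modulo $\mathfrak m$ lie in $\OO_S^{\times2}$. Fix integral ideals, prime to $S$, representing the narrow ray classes modulo $\mathfrak m$. Given $\pp\notin S$, one of these ideals $\mathfrak a$ satisfies $\pp\mathfrak a=a\OO$ with $a$ totally positive and $a\equiv1\pmod{\mathfrak m}$.

The number $aD_1$ is represented by a primitive vector at $S$, namely a multiple of $x_1$. It is also primitively represented at every other prime, by Lemma \ref{lem:good}. Proposition \ref{prop:orbits}(1) now gives a surface with $\DD=\pp\mathfrak aD_1$. If $\pp\nmid\mathfrak aD_1$, then $\Phi(\DD)=(\abs\pp+\eta(\pp))\Phi(\mathfrak aD_1)$, and the last factor takes only finitely many values.
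\end{proof}

\begin{lem}\label{lem:sieve}
Let $c$ be a positive rational number. Consider the primes $p$ such that $c(p+1)$ is a value of $\Phi$ but $L$ has no prime of norm $p$. These have density zero among all primes.
\end{lem}

\begin{proof}
The primes with $\ord_2(p+1)>j$ have density $2^{-j}$. So it suffices to fix $j$ and to show that there are $o(X/\log X)$ primes $p\in[X^{1/2},X]$ of the stated kind with $\ord_2(p+1)\leq j$. Implied constants may depend on $j$, $c$ and $\Phi$.

Write $c(p+1)=\Phi(\DD)$. Since $\Phi(\pp^e)$ is even for $\pp\notin S$ and $e\geq1$, the ideal $\DD$ has at most $\ell$ distinct prime factors, for some $\ell$ independent of $p$. Hence there is a fixed $\delta>0$ such that, for large $X$, some prime power $\pp_0^{e}$ exactly dividing $\DD$ has $\Phi(\pp_0^e)\geq X^\delta$. In particular, when $X$ is large and $e=1$, we have $\pp_0\notin S$.

Suppose first that $e\geq2$ or that $\pp_0$ has degree at least $2$. The number of such prime powers with $\Phi(\pp_0^e)\leq Y$ is $O(Y^{1/2})$. By partial summation, only $O(X^{1-\delta/2})$ integers up to $c(X+1)$ are divisible by one of these values that is at least $X^\delta$. This case is negligible.

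In the remaining case $\abs{\pp_0}=p'$ is prime, and
\begin{equation}\label{eq:shifted}
c(p+1)=m\,(p'+\epsilon),\qquad \epsilon=\eta(\pp_0),\qquad m=\Phi(\DD/\pp_0)\ll X^{1-\delta}.
\end{equation}
Each possible $m$ is a product of fewer than $\ell$ values of $\Phi$ at prime powers. The sum of $1/\Phi(\pp^e)$ over the values up to $X$ is $O(\log\log X)$. Summing over all possible $m$, we obtain
\begin{equation}\label{eq:msum}
\sum_m\frac1m\ll(\log\log X)^{\ell}.
\end{equation}

Fix $m$ and $\epsilon$, and write $m/c=\alpha/\beta$ in lowest terms. Then $\alpha\asymp m$ and $\beta\ll1$. Every solution of \eqref{eq:shifted} has
\[ p=\alpha t-1,\qquad p'=\beta t-\epsilon,\qquad 1\leq t\leq (X+1)/\alpha, \]
and $(X+1)/\alpha\gg X^\delta$. If $\alpha\epsilon=\beta$, then $\alpha=\beta=\epsilon=1$. In that case $\pp_0$ has norm $p$ and splits in $L$, contrary to our assumption on $p$. So Theorem \ref{thm:brun} applies. Since $\Delta/\varphi(\Delta)\ll\log\log X$, the number of solutions is
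\[ \ll\frac{X(\log\log X)^2}{m(\log X)^2}. \]
By \eqref{eq:msum}, the total is $O(X(\log\log X)^{\ell+2}/(\log X)^2)$, which is $o(X/\log X)$.
\end{proof}

\subsection{Recovering the trace field}

In general a number field is not determined by the set of primes having a factor of degree one. The signature of our fields removes this ambiguity.

\begin{lem}\label{lem:kronecker}
For $i=1,2$, let $L_i$ be a quadratic extension of a totally real field $k_i$, and suppose that $L_i$ has exactly one complex place. Let $\Sigma_i$ be the set of embeddings of $L_i$ into $\overline\Q$. Suppose that an element of $\Gal(\overline\Q/\Q)$ has a fixed point in $\Sigma_1$ if and only if it has one in $\Sigma_2$. Then $L_1\cong L_2$.
\end{lem}

\begin{proof}
Let $Y_i$ be the set of embeddings of $k_i$. Above each $y\in Y_i$ lies a pair of elements of $\Sigma_i$. A complex conjugation $\tau\in\Gal(\overline\Q/\Q)$ fixes $Y_i$ pointwise and exchanges the members of exactly one pair, say the pair above $y_i(\tau)$. The map $\tau\mapsto y_i(\tau)$ is equivariant, and hence surjective.

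Suppose that $y_1(\tau)=y_1(\tau')$ but $y_2(\tau)\neq y_2(\tau')$. Choose a product $\rho$ of complex conjugations that exchanges every pair in $\Sigma_1$. Neither $\rho$ nor $\rho\tau\tau'$ has a fixed point in $\Sigma_1$, so both exchange every pair in $\Sigma_2$. This is impossible, as they act differently above $y_2(\tau)$. By symmetry, $y_1(\tau)\mapsto y_2(\tau)$ is an equivariant bijection. We use it to identify $Y_1$ and $Y_2$.

Fix $y\in Y_1$. Its stabilizer acts on the pair above $y$ in $\Sigma_i$ through a character $\theta_i$ with values $\pm1$. The characters $\theta_1,\theta_2$ agree on complex conjugations. Given $\sigma$ in the stabilizer, multiply it by complex conjugations to obtain an element $\sigma'$ that exchanges every pair in $\Sigma_1$ lying above a fixed point of $\sigma$. Then $\sigma'$ has no fixed point in $\Sigma_1$, and so none in $\Sigma_2$. Thus $\theta_1(\sigma')=\theta_2(\sigma')=-1$, and it follows that $\theta_1(\sigma)=\theta_2(\sigma)$. The common kernel of $\theta_1,\theta_2$ is the stabilizer of a point of $\Sigma_1$ and also of a point of $\Sigma_2$. Hence $L_1\cong L_2$.
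\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
The set $\mathcal A(M_1)$ is infinite by Lemma \ref{lem:areas}(2). So $M_2$ contains infinitely many totally geodesic surfaces, and it is arithmetic by \cite[Thm 1.1]{BFMS}. Let $k_i,L_i,\eta_i,\Phi_i,F_i$ be the data attached to $M_i$.

Let $p$ be a large prime such that $L_1$ has a prime of norm $p$. Then $k_1$ has a prime $\pp$ of norm $p$ with $\eta_1(\pp)=1$. By Lemma \ref{lem:areas}, we have $f_1(p+1)=f_2\Phi_2(\DD)$ for some $f_i\in F_i$ and some ideal $\DD$. The ratio $f_1/f_2$ is rational and lies in a finite set. Lemma \ref{lem:sieve} shows that $L_2$ has a prime of norm $p$, except for a set of $p$ of density zero. The same holds with the indices exchanged. By the Chebotarev density theorem, the hypothesis of Lemma \ref{lem:kronecker} is satisfied. This proves (1).

For (2), fix $A\in\mathcal A(M_1)$. A surface of area $A$ in $M_2$ gives an arithmetic Fuchsian group of coarea at most $2A$. By Borel \cite[Thm 8.2]{Borel}, there are only finitely many such groups up to conjugacy. By (G3) and part (1), each of them leaves only finitely many possibilities for the invariant trace field and quaternion algebra of $M_2$. These two invariants determine the commensurability class \cite[Thm 8.4.1]{MR}.

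Finally, a noncompact arithmetic 3--orbifold is commensurable with the Bianchi orbifold of its invariant trace field \cite[Thm 8.2.3]{MR}. So (3) follows from (1).
\end{proof}

\begin{rmk}
By Theorem \ref{thm:examples}, the number of classes in part (2) cannot be bounded by an absolute constant, even when the trace field is fixed. The 3--manifolds of \S\ref{sec:examples} all have trace field $\Q(\sqrt{-\sqrt2})$, whatever the value of $r$.
\end{rmk}

\end{document}
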